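\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\BQ{\mathbb{Q}}
\def\BP{\mathbb{P}}
\def\BZ{\mathbb{Z}}
\def\BR{\mathbb{R}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\CD{\mathcal{D}}
\def\CE{\mathcal{E}}
\def\CT{\mathcal{T}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fm{\mathfrak{m}}
\DeclareMathOperator{\preper}{Preper}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
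\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic polynomials with a given portrait in every degree]{An unconditional count of quadratic polynomials with a given portrait, in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field $F$, an integer $d\ge 1$ and a finite directed graph $P$. We count by height the algebraic numbers $c$ for which the preperiodic points of $z^2+c$ in some degree $d$ extension of $F$ form a copy of $P$. Siu obtained asymptotic formulas for $d=1,2$ under the Morton--Silverman conjecture.

We prove an asymptotic formula for every $d$, with no hypothesis. If the dynamical modular curve $X_1(P)$ carries a function of degree $d$, the count grows like a power of the height bound, and we give the exponent and a power-saving error term. Otherwise the count is bounded or grows like a power of the logarithm. The same trichotomy holds for every non-isotrivial family of rational maps over the line.
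\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field of degree $n$ over $\BQ$, and write $f_c(z)=z^2+c$. If $K$ is a number field containing $c$, the elements of $K$ with finite forward orbit under $f_c$ are the vertices of a finite directed graph $\preper(f_c,K)$, with edges $z\to f_c(z)$. This graph is the \textbf{portrait} of $f_c$ over $K$. Its size is the subject of the following open conjecture.

\begin{conjecture}[Morton--Silverman \cite{MS}]\label{conj}
The number of vertices of $\preper(f_c,K)$ is bounded in terms of $[K:\BQ]$ alone.
\end{conjecture}

The portraits that occur infinitely often over fields of degree $d$ over $\BQ$ were determined by Poonen \cite{Poonen} and Faber \cite{Faber} for $d=1$, by Doyle--Krumm \cite{DK} for $d=2$, and by Doyle--Galarraga \cite{DG} for $d=3$. We study how often a portrait occurs. Let $H$ be the absolute multiplicative Weil height, and put
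$$S_{F,d}(P,B):=\#\{c\in\Qbar:\ H(c)\le B,\ \preper(f_c,K)\cong P \text{ for some $K\ni c$ with $[K:F]=d$}\}.$$
The graphs that matter are the strongly admissible ones. Each has a dynamical modular curve $X_1(P)$, with a map $\pi_P:X_1(P)\to\BP^1$ to the $c$-line (see Section \ref{sec:dmc}).

\begin{thm}[{Siu \cite[Theorems 1.3 and 1.7]{Siu}}]\label{thm:siu}
Assume Conjecture \ref{conj}. Let $d\in\{1,2\}$, and let $X_1(P)$ have genus at most $d$. Then $S_{F,d}(P,B)$, if unbounded, is asymptotic to $CB^a(\log B)^b$ for suitable constants $a,b,C$.
\end{thm}

For $d=1$ and the empty portrait, an unconditional formula follows from the work of Sadek \cite{Sadek}, Le Boudec--Mavraki \cite{LM} and Olechnowicz \cite{Ol}. Siu asks \cite[Question 1.5]{Siu} when $S_{F,d}(P,B)$ is unbounded for general $d$, and how fast it then grows. Our main theorem answers this in terms of the geometry of dynamical modular curves, and does not assume Conjecture \ref{conj}. We say that a closed point of a curve \textbf{lifts} to a cover if some point above it has the same residue field.

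\begin{thm}\label{thm:main}
Let $F$ be a number field of degree $n$, let $d\ge1$, and let $P$ be a finite directed graph. If $P$ is not strongly admissible, then $S_{F,d}(P,B)$ is bounded. If it is, put $X=X_1(P)_F$ and $k=\deg\pi_P$.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $F(X)$ contains a function of degree $d$. Let $\ell\ge2$ be the largest value of $h^0(X,L)$ for a base point free line bundle $L$ of degree $d$ on $X$. Then, for some $C>0$,
$$S_{F,d}(P,B)=C\,B^{nd\ell/k}+O\big(B^{d(n\ell-1)/k}\log B\big).$$
\item Suppose that $F(X)$ contains no function of degree $d$. Then either $S_{F,d}(P,B)$ is bounded, or
$$S_{F,d}(P,B)\sim C\,(\log B)^{\rho/2},$$
where $C>0$ and $\rho\ge1$ is the rank of $A(F)$ for an abelian subvariety $A$ of the Jacobian of $X$. There is a finite list of strongly admissible graphs $P'\supsetneq P$ such that the second alternative holds exactly when infinitely many closed points of $X$ of degree dividing $d$ lift to none of the curves $X_1(P')$.
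\end{enumerate}
\end{thm}

The curve $X_1(P)$ has a rational point, so it has line bundles of every degree. Riemann--Roch then gives the following.

\begin{cor}
If $X_1(P)$ has genus $g$ and $d\ge\max\{1,2g\}$, then $S_{F,d}(P,B)\sim C B^{nd(d-g+1)/k}$ for some $C>0$.
\end{cor}

\begin{remark}
Part (a) covers every case of Theorem \ref{thm:siu} except $d=g=1$. It gives unconditionally the error terms that \cite{Siu} obtains under Conjecture \ref{conj}. For $d=2$ and $g=1$ it also removes a factor $(\log B)^{r/2}$, where $r$ is the Mordell--Weil rank. The constant $C$ is not always found by dividing a count of points on $X$ by $|\Aut(\pi_P)|$. In particular the constant given in \cite{Siu} for $d=2$ and the portrait $8(3)$ needs a correction; see Section \ref{sec:83}.
\end{remark}

\begin{remark}
We prove no error term in part (b), which contains the case $d=g=1$. In rank one, the conditional error term $O(1)$ of \cite{Siu} would imply Conjecture \ref{conj} for $K=F$ and $c\in\pi_P(X(F))$, and we do not prove that. We also do not know whether the lifting condition in (b) can be dropped.
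\end{remark}

The existence of an asymptotic formula is not special to $z^2+c$. Let $f\in F(c)(z)$ have degree at least $2$ in $z$. Define $S^f_{F,d}(P,B)$ as above, using the preperiodic points of $f_c$ in $\BP^1(K)$ and omitting the finitely many $c$ at which $f$ degenerates.

\begin{thm}\label{thm:families}
Suppose that $f$ is not isotrivial. For every $d\ge1$ and every finite directed graph $P$, the function $S^f_{F,d}(P,B)$ is bounded, or asymptotic to $CB^a$ with $a\in\BQ_{>0}$, or asymptotic to $C(\log B)^{\rho/2}$ with $\rho\in\BZ_{>0}$. Here $C>0$.
\end{thm}

For general $f$ this uses a recent preprint of Ji and Xie \cite{JX}. For $z^m+c$, and in particular for Theorem \ref{thm:main}, the theorem of Doyle and Poonen \cite{DP} suffices.

\subsection{Overview of the proof}
We first ignore the preperiodic points whose orbit has more than $M$ elements, for a large fixed $M$. Whether $c$ is counted then depends only on its degree and on its decomposition group in one finite Galois cover of the $c$-line. We prove an asymptotic formula for the parameters with each degree and each decomposition group. This also accounts for the fact that a single $c$ may realize $P$ over several different fields.

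That formula reduces to counting closed points on a curve that do not lift to certain covers. Points that move in a linear system are counted by a uniform version of Schanuel's theorem. Points that do not move are described, through Faltings' theorem, by cosets in a Mordell--Weil group.

It remains to discard the parameters with a long orbit, which is where Conjecture \ref{conj} is used in \cite{Siu}. For each fixed large prime $p$, all but finitely many of these parameters have bad reduction above $p$. We show that such a set has density zero in each of our counts, including those of logarithmic growth. For the error term in Theorem \ref{thm:main}(a) we bound this set by $O(B^\epsilon)$, using auxiliary polynomials.

Several ideas come from earlier work. Bounding periods by reduction at a prime is used in \cite{DK,DG} to show that portraits occur infinitely often. Divisors are counted one linear system at a time in \cite{Fa84,Siu}. Our lattice argument follows Schanuel and Masser--Vaaler \cite{MV}; for subspaces compare Thunder \cite{Th}. The division of points into those that move and those that do not is surveyed in \cite{VV}; see also \cite{Al}. Bounding a greatest common divisor by a Riemann--Roch construction appears in \cite{GP,Ba,Ma}. The auxiliary polynomials follow Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, and the pigeonhole argument at the poles of $c$ is in the spirit of Benedetto \cite{Be}.

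\subsection{Outline of the paper}
Sections \ref{sec:dmc} and \ref{sec:heights} collect the results we quote. Section \ref{sec:examples} gives two examples. Section \ref{sec:curves} counts closed points on curves. Theorem \ref{thm:families} is proved in Section \ref{sec:families}, and Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Notations}
A curve is smooth, projective and integral unless it is given by equations. It is \textbf{nice} if it is geometrically integral. For a place $v$ of $F$, the absolute value $|\cdot|_v$ extends the usual one on $\BQ$, and $n_v$ is the local degree. We put $h=\log H$ and $H(\infty)=1$. An algebraic number is $p$-integral if it is integral at every place above $p$. Implied constants may depend on the fields, curves, maps and degrees that have been fixed.

\section{Preliminaries on dynamical modular curves}\label{sec:dmc}

\subsection{The curves $X_1(P)$}
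A finite directed graph is \textbf{strongly admissible} if each vertex has out-degree $1$ and in-degree $0$ or $2$, the number of fixed points is $0$ or $2$, and the number of $N$-cycles is at most $\frac1N\sum_{j\mid N}\mu(N/j)2^j$ for each $N$.

\begin{thm}[{Doyle \cite[Theorem 1.7, Proposition 3.3]{Doyle}; see also \cite[Section 2.2]{DG}}]\label{thm:doyle}
Let $P$ be strongly admissible. The tuples $(c,(z_i)_{i\in P})$ with distinct $z_i$, and with $f_c(z_i)=z_j$ for every edge $i\to j$, form a geometrically irreducible curve over $\BQ$. Let $X_1(P)$ be its smooth projective model. If $P'\supsetneq P$ is strongly admissible, the projection $X_1(P')\to X_1(P)$ has degree at least $2$.
\end{thm}

The map $\pi_P$ is the function $c$. Put $c=-t^{-2}$. The two inverse branches $z\mapsto\pm t^{-1}\sqrt{1+t^2z}$ of $f_c$ contract $t^{-1}\BQ[[t]]$ into disjoint discs. As is well known, it follows that
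\begin{equation}\label{eq:laurent}
\text{every preperiodic point of $f_c$ over $\overline{\BQ(c)}$ lies in $\BQ((t))$.}
\end{equation}
In particular $X_1(P)$ has a rational point above $c=\infty$.

\subsection{Gonality and periods}
Let $f\in F(c)(z)$ have degree at least $2$. A \textbf{dynatomic curve} of $f$ is an irreducible component over $\Qbar$ of one of the loci $f_c^j(z)=f_c^i(z)$, $0\le i<j$, taken over the set of $c$ where $f$ does not degenerate.

\begin{thm}\label{thm:gonality}
If $f$ is not isotrivial, then for each $d$ only finitely many dynatomic curves contain infinitely many points of degree at most $d$ over $F$.
\end{thm}
\begin{proof}
Such a curve has gonality at most $2d$, by Frey \cite[Proposition 2]{Frey}. The gonalities of distinct dynatomic curves tend to infinity. This is \cite[Theorem 1.1]{DP} for $z^m+c$. In general it is the Gonality Conjecture proved in \cite{JX}, the flexible Latt\`es case being due to Nguyen and Saito.
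\end{proof}

\begin{thm}[{Morton--Silverman, Zieve; see \cite[Theorems 2.21 and 2.28]{ADS}}]\label{thm:period}
Let a rational map of degree at least $2$ over a finite extension $K$ of $\BQ_p$ have good reduction. Then the periods of its $K$-rational periodic points are bounded in terms of $p$ and $[K:\BQ_p]$.
\end{thm}

\section{Preliminaries on counting points by height}\label{sec:heights}

\subsection{Heights of divisors}
Let $Y$ be a nice curve over $F$ with Jacobian $J$, let $\pi:Y\to\BP^1$ have degree $k$, and let $e\ge1$. Divisors are effective and defined over $F$ unless we say otherwise, and closed points are regarded as prime divisors. For a divisor $D$ put
$$H(D):=\prod_{y\in D}H(\pi(y)),$$
where $y$ runs over the geometric points of $D$ with multiplicity. For a line bundle $L$ with $h^0(L)\ge1$, let $|L|$ be the set of divisors in its class, and put
$$\lambda_L:=\min_{D\in|L|}H(D)^{1/k}\ge1 .$$
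Let $|\cdot|$ be the square root of the N\'eron--Tate height on $J$ for a symmetric ample class.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item Fix a divisor $D_*$ of degree $e$. Every divisor $D$ of degree $e$ satisfies $|D-D_*|^2\ll1+\log H(D)$. Hence $\sum_L\lambda_L^{-1}$ converges, the sum being over effective classes of degree $e$.
\item Let $\phi:Y'\to Y$ be a nonconstant map of nice curves, and $D'$ a divisor on $Y'$. Then $h^0(\phi_*D')\ge h^0(D')$. If $|D'|$ is base point free, so is $|\phi_*D'|$.
\item A closed point $D$ with $h^0(D)\ge2$ is the polar divisor of a function, so $|D|$ is base point free. Conversely, a base point free $|L|$ of positive degree contains a closed point.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $y_0\in Y(\Qbar)$. Since $\pi^*O(1)$ is ample, $|y-y_0|^2\ll1+h(\pi(y))$. Now use the triangle inequality. By the Mordell--Weil theorem, the number of $L$ with $\lambda_L\le R$ is then $O((1+\log R)^{r/2})$, where $r$ is the rank of $J(F)$.

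(b) Push-forward is a morphism with finite fibers between the two complete linear systems. If $|D'|$ is base point free, a general member avoids any given fiber of $\phi$.

(c) The polar divisor of a nonconstant element of $H^0(Y,D)$ is nonzero, defined over $F$ and contained in $D$, so it equals $D$. For the converse, apply Hilbert's irreducibility theorem to a base point free pencil in $|L|$.
\end{proof}

\subsection{Three quoted results}

\begin{thm}[Faltings \cite{Fa94}]\label{thm:faltings}
Let $Z$ be a closed subset of a torsor under an abelian variety over a number field $F$. Then $Z(F)$ is a finite union of sets $\xi+A(F)$, where $A$ is an abelian subvariety, $\xi+A\subset Z$, and $A(F)$ is Zariski dense in $A$.
\end{thm}

\begin{thm}[{Barroero--Widmer \cite[Theorem 1.3]{BW}}]\label{thm:BW}
Consider a family of bounded subsets of $\BR^N$ definable in the o-minimal structure $\BR_{\exp}$. If a member $\Omega$ has diameter at most $t$, and the nonzero vectors of a lattice $\Lambda\subset\BR^N$ have length at least $\lambda$, then
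$$\#(\Omega\cap\Lambda)=\frac{\vol\Omega}{\covol\Lambda}+O\big(1+(t/\lambda)^{N-1}\big).$$
The implied constant depends only on the family.
\end{thm}

Finally, we use the local heights $\delta_{Z,v}$ of closed subschemes $Z$ of a projective variety \cite[Section 2]{Sil87}. They are compatible with pull-back, agree with Weil functions for divisors, and satisfy
$$\delta_{\emptyset,v}=0,\qquad \delta_{Z\cap Z',v}=\min\{\delta_{Z,v},\delta_{Z',v}\},\qquad \delta_{Z,v}\le\delta_{Z',v}\ \text{ if } Z\subset Z'.$$
These relations hold up to bounded errors that vanish for all but finitely many $v$.

\section{Examples of the main theorem}\label{sec:examples}

We use the names of portraits in \cite[Appendix A]{Siu}. Both examples rest on Lemma \ref{lem:modular} below. It allows us to compute the main term from the images under $\pi_P$ of the points that lift to none of finitely many larger curves.

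\subsection{Genus one with $d=1$}
Suppose that $X_1(P)$ is an elliptic curve of rank $r\ge1$ over $F$. Every strictly larger portrait has a curve of genus at least $2$ \cite[Section 5.3]{Siu}, so only finitely many rational points lift to any one of them. Hence
$$S_{F,1}(P,B)\sim\#\{c\in\pi_P(X_1(P)(F)):H(c)\le B\}.$$
The right side is asymptotic to a multiple of $(\log B)^{r/2}$ and is evaluated in \cite[Section 5]{Siu}. Thus Siu's main term holds without Conjecture \ref{conj}.

\subsection{The portrait $8(3)$ with $d=2$}\label{sec:83}
The curve $X_1(8(3))$ has genus $2$ and is a double cover of $X_1(6(3))\cong\BP^1$. Here $k=12$ and $\ell=2$. The points of degree at most $2$ that are not fibers of the double cover have $h^0=1$. By Lemma \ref{lem:basic}(a) they contribute at most a power of $\log B$. By the proof of Theorem \ref{thm:curves}(a), almost all fibers over $\BP^1(F)$ are closed points that lift to none of the larger curves. Likewise almost all rational points of $X_1(6(3))$ do not lift. Therefore
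$$S_{F,2}(8(3),B)\sim\#\{c\in\pi_{6(3)}(\BP^1(F)):H(c)\le B\}\sim S_{F,1}(6(3),B).$$
The constants in \cite[Definitions 5.1 and 6.1]{Siu} make the first count three times the last. The reason for the discrepancy is that a typical such $c$ has six quadratic points above it, whereas $|\Aut(\pi_{8(3)})|=2$.

\section{Counting closed points on curves}\label{sec:curves}

\subsection{Precise statement}
Keep $Y,\pi,k,e$ as in Section \ref{sec:heights}, and fix a subfield $F_0\subset F$. Call a divisor $D$ \textbf{separated} if $\sum_\sigma\sigma(\pi_*D)$ is reduced, where $\sigma$ runs over the $F_0$-embeddings of $F$ in $\Qbar$. A closed point with geometric point $y$ is separated exactly when $F_0(\pi(y))=F(y)$.

\begin{defn}
A $\Gal(\Qbar/F)$-stable set $\CE\subset\Qbar$ is \textbf{degenerating} if there is a nonconstant $u\in F(c)$ such that, for each sufficiently large prime $p$, the value $u(c)$ is $p$-integral for only finitely many $c\in\CE$.
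\end{defn}

Let $\CD$ be either the set of all closed points of degree $e$ on $Y$, or the set of separated ones. Assume that $\CD\neq\emptyset$, and put $\ell=\max_{D\in\CD}h^0(D)$. Fix finitely many covers $Y'\to Y$ of degree at least $2$, where $Y'$ need not be nice. Let $\CD'$ consist of the members of $\CD$ that lift to none of them, and put
$$N(R):=\#\{D\in\CD':H(D)\le R^k\}.$$

\begin{thm}\label{thm:curves}
\begin{enumerate}[label=(\alph*)]
\item If $\ell\ge2$, then $N(R)=\kappa R^{n\ell}+O(R^{n\ell-1}\log R)$ with $\kappa>0$.
\item If $\ell=1$, then $\CD'$ is finite or $N(R)\sim\kappa(\log R)^{\rho/2}$. Here $\kappa>0$, and $\rho\ge1$ is the rank of $A(F)$ for an abelian subvariety $A\subset J$.
\item If $\CD'$ is infinite and $\CE$ is degenerating, then only $o(N(R))$ of the points counted by $N(R)$ lie above $\CE$.
\end{enumerate}
\end{thm}

\subsection{Counting divisors in one linear system}

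\begin{prop}\label{prop:system}
Let $L$ have degree $e$ and $h^0(L)=l\ge2$. For $\tau>0$, consider the divisors $D\in|L|$ with $H(D)\le(\lambda_L\tau)^k$.
\begin{enumerate}[label=(\alph*)]
\item Their number is $\kappa_L\tau^{nl}+O(\tau^{nl-1}\log(2+\tau))$, where $0<\kappa_L\ll1$.
\item If $|L|$ contains a separated divisor, all but $O(\tau^{nl-1})$ of them are separated.
\item If $L$ is fixed and base point free, and $\CE$ is degenerating, then $o(\tau^{nl})$ of them are closed points above $\CE$.
\end{enumerate}
The implied constants in (a) and (b) do not depend on $L$.
\end{prop}

\begin{proof}
There are no such divisors when $\tau<1$, so let $\tau\ge1$.

\textit{Step 1: One space containing every linear system.}
Put $V_0=H^0(Y,e\pi^*\infty)$. For nonzero $s\in V_0$, the norm $\Nm(s)\in F(c)$ is a polynomial of degree at most $ek$. As a binary form of degree $ek$, it has divisor $\pi_*(\dv s+e\pi^*\infty)$. Its coefficients are forms of degree $k$ in $s$ with no common nontrivial zero over $\Qbar$.

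For $s\in V_0\otimes F_v$, let $\nu_v(s)$ be the $k$th root of the Mahler measure of $\Nm(s)$ if $v$ is infinite, and the $k$th root of its Gauss norm if $v$ is finite. Then $\nu_v(as)=|a|_v\nu_v(s)$, and for nonzero $s\in V_0$,
$$\nu(s):=\prod_v\nu_v(s)^{n_v/n}=H(\dv s+e\pi^*\infty)^{1/k}.$$
Identify $V_0$ with $F^w$, with maximum norms $\|\cdot\|_v$. By compactness, $\nu_v\asymp\|\cdot\|_v$ for each $v$. By the Nullstellensatz there is an integer $q\ge1$ with $\nu_v=\|\cdot\|_v$ for all finite $v\nmid q$. For $v\mid q$, the function $\nu_v$ is locally constant on the compact set $\|s\|_v=1$. After replacing $q$ by a power, its value there depends only on $s$ modulo $q$. None of these data depend on $L$.

Choose $D_0\in|L|$. The divisor $D_1=\pi^*\pi_*D_0-D_0$ is effective, and $D_0+D_1\sim e\pi^*\infty$. Put $V=H^0(Y,e\pi^*\infty-D_1)\subset V_0$. The map
$$s\mapsto D_s:=\dv s+e\pi^*\infty-D_1$$
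identifies the lines in $V$ with $|L|$, and $\nu(s)^k=H(D_s)H(D_1)$. Let $\lambda$ be the minimum of $\nu$ on $V\setminus0$. We must count the lines in $V$ with $\nu(s)\le\lambda\tau$.

\textit{Step 2: Reduction to lattice points.}
Put $\Lambda=V\cap O_F^w$, a direct summand of $O_F^w$. Fix a Euclidean norm $\|\cdot\|$ on $V_0\otimes_\BQ\BR$. For an integral ideal $\mathfrak c$ and nonzero $s\in\mathfrak c\Lambda$ we have $\nu(s)\ll(N\mathfrak c)^{-1/n}\|s\|$. Hence
\begin{equation}\label{eq:short}
\|s\|\gg\lambda\,(N\mathfrak c)^{1/n}.
\end{equation}
By Minkowski's theorem, $\Lambda$ has covolume $\gg\lambda^{nl}$ in $V_\BR=V\otimes_\BQ\BR$.

Let $\mathcal F$ be a fundamental parallelepiped for the logarithms of units in the hyperplane $\sum_{v\mid\infty}n_vx_v=0$, and put
$$\Omega=\{s\in V_0\otimes_\BQ\BR:\ (\log\nu_v(s))_{v\mid\infty}\in\mathcal F+(-\infty,0]\cdot(1,\dots,1)\}.$$
This set is bounded, definable in $\BR_{\exp}$, independent of $L$, and does not contain $0$.

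Let $\fa$ run over fixed integral representatives, prime to $q$, of the ideal classes. Each line in $V$ contains, for exactly one $\fa$, a vector $s$ whose coordinates generate $\fa$, and $s$ is unique up to units. Its class $\gamma\in\Lambda/q\Lambda$ is primitive, that is, nonzero modulo each prime dividing $q$. The product $\prod_{v\nmid\infty}\nu_v(s)^{n_v/n}$ depends only on $\fa$ and $\gamma$. Write it as $\theta_{\fa,\gamma}^{-1}$; then $\theta_{\fa,\gamma}\asymp1$. If $F$ has $w_F$ roots of unity, M\"obius inversion shows that our count is
\begin{equation}\label{eq:mobius}
\frac1{w_F}\sum_{\fa,\gamma}\ \sum_{(\fb,q)=1}\mu(\fb)\,\#\{s\in\fa\fb\Lambda:\ s\equiv\gamma \bmod q\Lambda,\ s\in\theta_{\fa,\gamma}\lambda\tau\,\Omega\}.
\end{equation}

\textit{Step 3: Proof of (a).}
By \eqref{eq:short}, only ideals with $N\fb\ll\tau^n$ contribute to \eqref{eq:mobius}. The congruence conditions define a coset of $q\fa\fb\Lambda$. The preimages of the translates of the dilates of $\Omega$, under all linear isometric embeddings of $\BR^{nl}$ in $V_0\otimes_\BQ\BR$, form a single definable family. So Theorem \ref{thm:BW} and \eqref{eq:short} evaluate the cardinality in \eqref{eq:mobius}, uniformly in $V$, as
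$$\frac{\lambda^{nl}\vol(\Omega\cap V_\BR)}{\covol\Lambda}\cdot\frac{(\theta_{\fa,\gamma}\tau)^{nl}}{N(q\fa\fb)^{l}}+O\Big(\big(\tau/(N\fb)^{1/n}\big)^{nl-1}\Big).$$
The first factor is positive and $O(1)$. The errors sum to $O(\tau^{nl-1}\log(2+\tau))$, since $l-1/n\ge1$. Extending the sum of the main terms to all $\fb$ prime to $q$ costs $O(\tau^n)$, and $n\le nl-1$. This proves (a), with
$$\kappa_L=\frac{\lambda^{nl}\vol(\Omega\cap V_\BR)}{w_F\covol\Lambda}\ \sum_{\fa,\gamma}\frac{\theta_{\fa,\gamma}^{nl}}{N(q\fa)^l}\ \prod_{\mathfrak p\nmid q}\big(1-N\mathfrak p^{-l}\big).$$

\textit{Step 4: Proof of (b) and (c).}
Every line counted contains a nonzero $s\in\Lambda$ with $\|s\|\ll\lambda\tau$. By \eqref{eq:short}, the $nl$ coordinates of $s$ in a reduced $\BZ$-basis of $\Lambda$ are $O(\tau)$. The divisor $\sum_\sigma\sigma(\pi_*D_s)$ is cut out by a binary form whose discriminant is a polynomial of bounded degree in these coordinates. Under the hypothesis of (b) this polynomial is nonzero, so it has $O(\tau^{nl-1})$ zeros in our box.

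For (c), let $u$ be attached to $\CE$. The divisor $(u\circ\pi)_*D_s$ is cut out by a polynomial $a_0(s)T^e+\dots+a_e(s)$, where the $a_i$ are forms on $V$. We may scale them to be polynomials over $O_F$ in the coordinates of $s$. Since $L$ is base point free, $a_0\neq0$. If $p\nmid N_{F/\BQ}(a_0(s))$, all values of $u\circ\pi$ on $D_s$ are $p$-integral. For large $p$, only finitely many closed points above $\CE$ have this property. The other $s$ lie in $O_L(p^{nl-1})$ classes modulo $p$, so they have upper density $O_L(1/p)$. Now let $p\to\infty$.
\end{proof}

\begin{cor}\label{cor:upper}
Let $l\ge1$ and $R\ge1$. There are $O(R^{nl})$ divisors $D$ of degree $e$ with $h^0(D)\le l$ and $H(D)\le R^k$.
\end{cor}
\begin{proof}
A class $L$ contributes nothing if $\lambda_L>R$, and $O((R/\lambda_L)^{nl})$ otherwise. Sum over $L$ using Lemma \ref{lem:basic}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves} when $\ell\ge2$}
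By Corollary \ref{cor:upper}, the points with $h^0<\ell$ contribute $O(R^{n(\ell-1)})$. Let $\mathcal L$ be the nonempty set of classes of those $D\in\CD$ with $h^0(D)=\ell$. These classes are base point free. By Proposition \ref{prop:system} and Lemma \ref{lem:basic}(a), the number of divisors with class in $\mathcal L$ and $H(D)\le R^k$ is
$$\kappa R^{n\ell}+O(R^{n\ell-1}\log R),\qquad \kappa=\sum_{L\in\mathcal L}\kappa_L\lambda_L^{-n\ell}>0.$$
If $\CD$ is the set of separated points, all but $O(R^{n\ell-1})$ of these divisors are separated. We must still remove those that are not prime and those that lift.

Suppose that $D=D'+D''$ with $D',D''\neq0$. Since $|D|$ is base point free, $h^0(D')$ and $h^0(D'')$ are at most $\ell-1$. Split $H(D')$ into dyadic ranges and use $H(D')H(D'')\le R^k$. Corollary \ref{cor:upper} then bounds the number of such $D$ by $O(R^{n(\ell-1)}\log R)$.

Suppose next that $D$ is prime and lifts to $\phi:Y'\to Y$. Let $F'$ be the field of constants of $Y'$, and put $m=[F':F]$.
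\begin{itemize}
\item If $m=1$, then $D=\phi_*D'$, where $D'$ has degree $e$ and $h^0(D')\le\ell$. Its height with respect to $\pi\circ\phi$ is $H(D)$, and $\deg(\pi\circ\phi)\ge2k$. Corollary \ref{cor:upper} on $Y'$ gives $O(R^{n\ell/2})$ possibilities.
\item If $m\ge2$, then $F'$ embeds in the residue field of $D$. So $D$ contains a closed point $D'$ of $Y_{F'}$ of degree $e/m$, and $D'$ determines $D$. We have $h^0(D')\le\ell-1$ and $H(D')=H(D)^{1/m}$. Corollary \ref{cor:upper} over $F'$ gives $O((R^{1/m})^{nm(\ell-1)})=O(R^{n(\ell-1)})$ possibilities.
\end{itemize}
All these bounds are $O(R^{n\ell-1}\log R)$, which proves (a). Part (c) follows from Proposition \ref{prop:system}(c) by dominated convergence in the sum over $L$. \qed

\subsection{Two averaging lemmas on abelian varieties}
Let $A$ be an abelian variety over $F$ of dimension $a\ge1$. Let $\Gamma\subset A(F)$ be a Zariski dense subgroup that is free of rank $\rho$, with a N\'eron--Tate norm $|\cdot|$. Densities in $\Gamma$ are taken along the balls $|x|\le R$. They are invariant under translation.

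\begin{lemma}\label{lem:translates}
Let $Z\subsetneq A$ be closed.
\begin{enumerate}[label=(\alph*)]
\item For each $N$ there are $\gamma_1,\dots,\gamma_N\in\Gamma$ such that any $a+1$ of the translates $Z-\gamma_i$ have empty intersection.
\item The set $Z\cap\Gamma$ has density zero.
\item Fix finitely many regular functions on $A\setminus Z$, defined over $F$. The upper density of the set of $x\in\Gamma\setminus Z$ at which one of them is not $p$-integral tends to $0$ as $p\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We arrange inductively that any $j$ of the translates meet in codimension at least $j$. Given $\gamma_1,\dots,\gamma_{N-1}$, pick a geometric point $y$ on each geometric component of each of their intersections. By Zariski density there is $\gamma_N\in\Gamma$ with $y+\gamma_N\notin Z$ for all these $y$.

(b) For each $x$, we have $x+\gamma_i\in Z$ for at most $a$ indices $i$. Averaging over $x$ shows that the upper density is at most $a/N$, and $N$ is arbitrary.

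(c) Fix $N$. After inverting finitely many primes, $A$ extends to an abelian scheme, the given functions are regular off the closure $\mathcal Z$ of $Z$, and any $a+1$ of the $\mathcal Z-\gamma_i$ have empty intersection. Let $p$ be any other prime. For each $x$, the section $x+\gamma_i$ meets $\mathcal Z$ above $p$ for at most $na$ indices $i$. So the upper density is at most $na/N$.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $\varphi:A\dashrightarrow\BP^e$ be a rational map over $F$. There is a quadratic form $Q$ on $\Gamma\otimes\BR$ such that, for every $\epsilon>0$, all but $o(R^\rho)$ of the $x\in\Gamma$ with $|x|\le R$ satisfy $|h(\varphi(x))-Q(x)|\le\epsilon R^2$.
\end{lemma}
\begin{proof}
Write $\varphi=[s_0:\dots:s_e]$, where the $s_j$ are sections of a line bundle $\mathcal M$ whose common zero scheme $Z$ has codimension at least $2$. Choose an adelic metric with $\|s_j\|_v\le1$ everywhere. Take $\delta_{Z,v}=-\log\max_j\|s_j\|_v\ge0$ and $h_Z=\sum_v\frac{n_v}{n}\delta_{Z,v}$. Off $Z$ we have
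$$h(\varphi(x))=h_{\mathcal M}(x)-h_Z(x),\qquad h_{\mathcal M}(x)=Q(x)+O(1+|x|),$$
where $Q$ is the quadratic part of the N\'eron--Tate height of $\mathcal M$. In particular $0\le h_Z(x)\ll1+|x|^2$. Set $h_Z=0$ on $Z$. By Lemma \ref{lem:translates}(b), it is enough to prove that
\begin{equation}\label{eq:gcd}
\sum_{x\in\Gamma,\ |x|\le R}h_Z(x)=o(R^{\rho+2}).
\end{equation}
This is clear if $Z$ is empty, so assume that it is not.

Fix a very ample bundle $O(1)$ on $A$. The translates of $Z$ form a flat family over $A$. Hence $h^0(Z-\gamma,O(t))\ll t^{a-2}$ for all large $t$, uniformly in $\gamma$. On the other hand, $h^0(A,O(t))\gg t^a$. Take $\gamma_1,\dots,\gamma_N$ as in Lemma \ref{lem:translates}(a). Comparing dimensions, we find $t\ll\sqrt N$ and a nonzero section $s$ of $O(t)$ that vanishes on each of the schemes $Z-\gamma_i$.

Among any $a+1$ of the numbers $\delta_{Z,v}(x+\gamma_i)$, the smallest is bounded. So, up to errors that are bounded in $x$ and vanish for almost all $v$,
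$$\sum_{i=1}^N\delta_{Z,v}(x+\gamma_i)\le a\max_i\delta_{Z,v}(x+\gamma_i)\le a\,\delta_{\dv s,v}(x).$$
Summing over $v$ gives
$$\sum_{i=1}^Nh_Z(x+\gamma_i)\le C\sqrt N\,|x|^2+O_N(1)\qquad(x\in\Gamma,\ s(x)\neq0),$$
with $C$ independent of $N$. Sum this over the $x$ with $|x|\le R$ and $s(x)\ne0$. For each $i$, the set of resulting points $x+\gamma_i$ differs from the ball by $o(R^\rho)$ points, and each of those has $h_Z\ll R^2$ once $R$ is large. Therefore
$$\limsup_{R\to\infty}R^{-\rho-2}\sum_{|x|\le R}h_Z(x)\ll N^{-1/2}.$$
Letting $N\to\infty$ proves \eqref{eq:gcd}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curves} when $\ell=1$}

\textit{Step 1: The shape of $\CD'$.}
Let $\Pi$ be the finitely generated group of $F$-points of the Picard scheme of $Y$. Let $W_j\subset\Pic^j$ be the image of $\Sym^jY$. A class in $W_j(F)$ with $h^0=1$ contains a single effective divisor over $\Qbar$, which is therefore defined over $F$. We claim that taking classes identifies $\CD'$ with $W_e(F)\setminus\mathcal B$, where $\mathcal B$ is the union of the following sets.
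\begin{enumerate}
\item The classes in $W_e(F)$ with $h^0\ge2$.
\item The sets $W_j(F)+W_{e-j}(F)$ for $0<j<e$.
\item For each of the covers $Y'$ whose field of constants $F'$ has degree $m\mid e$ over $F$, the image of $W_{e/m}(Y')(F')$ under push-forward to $Y_{F'}$ followed by the trace from $F'$ to $F$.
\item If $\CD$ is the set of separated points, the $F_0$-points of the image in $\Res_{F/F_0}\Pic^e$ of the closed non-separated locus in $\Res_{F/F_0}\Sym^eY$.
\end{enumerate}
Indeed, let a class with $h^0=1$ have divisor $D$. If it lies in (2) or (3), then the classes it comes from also have $h^0=1$, by Lemma \ref{lem:basic}(b) over $\Qbar$ in the case of (3). They therefore contain rational divisors. So (2) says exactly that $D$ is not prime, and for prime $D$, (3) says exactly that $D$ lifts. In (4), the fiber of $\Res_{F/F_0}\Sym^eY$ over the class is the single point $D$, so (4) says that $D$ is not separated. This proves the claim.

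By Theorem \ref{thm:faltings}, both $W_e(F)$ and $\mathcal B$ are finite unions of cosets of subgroups of $\Pi$. For $W_e(F)$ we use cosets of the form given in that theorem. Choose $t\ge1$ that kills the torsion of $\Pi$ and of $\Pi/\Gamma'$ for each subgroup $\Gamma'$ that occurs. Then $t\Pi$ is free, and each $\Gamma'\cap t\Pi$ is saturated in it. Thus each of our cosets meets each coset of $t\Pi$ either not at all or in the set of all lattice points of an affine subspace. Call these intersections \emph{pieces}.

Discard the pieces of $W_e(F)$ that are contained in a piece of $\mathcal B$. If no piece of positive dimension remains, then $\CD'$ is finite. Otherwise let $\rho\ge1$ be the largest remaining dimension. Distinct remaining pieces of dimension $\rho$ meet one another, and meet the pieces of $\mathcal B$, in dimension less than $\rho$. By Lemma \ref{lem:basic}(a), a coset of rank less than $\rho$ contains $O((\log R)^{(\rho-1)/2})$ classes of divisors with $H(D)\le R^k$.

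It therefore suffices to treat one remaining piece $\xi+\Gamma$ of dimension $\rho$. Here $\Gamma=A(F)\cap t\Pi$ is free, of finite index in $A(F)$ and Zariski dense in $A$, and $\xi+A\subset W_e$. The class $\xi+x$ belongs to $\CD'$ for all $x\in\Gamma$ outside a set of density zero.

\textit{Step 2: Proof of (b).}
Let $A^\circ$ be the nonempty open set of $x\in A$ with $h^0(\xi+x)=1$. The map $\Sym^eY\to W_e$ is an isomorphism over the locus $h^0=1$. So the divisor $D_x$ in the class $\xi+x$ defines a morphism $A^\circ\to\Sym^eY$. Put $\varphi(x)=\pi_*D_x\in\Sym^e\BP^1=\BP^e$. Then $h(\varphi(x))=\log H(D_x)+O(1)$.

Let $Q$ be given by Lemma \ref{lem:gcd}. By Lemma \ref{lem:basic}(a), there is $\eta>0$ such that
\begin{equation}\label{eq:lower}
\log H(D_x)\ge\eta|x|^2-O(1)\qquad\text{for all }x\in\Gamma\cap A^\circ.
\end{equation}
It follows that $Q\ge\eta|\cdot|^2$. Otherwise the reverse inequality would hold with a fixed margin on a small ball in $\Gamma\otimes\BR$, and Lemma \ref{lem:gcd} would contradict \eqref{eq:lower} on its dilates. So $Q$ is positive definite.

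By \eqref{eq:lower}, every $x$ with $H(D_x)\le R^k$ has $|x|\ll\sqrt{\log R}$. Apply Lemma \ref{lem:gcd} in a ball of this size. The number of such $x$ is then asymptotic to $\vol\{Q\le1\}\,(k\log R)^{\rho/2}$, where $\Gamma$ is given covolume $1$. This proves (b).

\textit{Step 3: Proof of (c).}
Let $u$ be attached to $\CE$. Infinitely many $D_x$ are closed points, so some $D_x$ avoids the poles of $u\circ\pi$. Hence the coefficients of $\prod_{y\in D_x}(T-u(\pi(y)))$ are regular functions of $x$ on a nonempty open subset of $A$. For each large $p$, they are all $p$-integral for only finitely many closed points $D_x$ above $\CE$. By Lemma \ref{lem:translates}(b) and (c), the $x$ for which $D_x$ is a closed point above $\CE$ have density zero. With \eqref{eq:lower}, this proves (c). \qed

\section{Proof of Theorem \ref{thm:families}}\label{sec:families}

For $\Sigma\subset\Qbar$, write $\#\Sigma(B)$ for the number of $c\in\Sigma$ with $H(c)\le B$.

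\subsection{Counting parameters with a given decomposition group}
Let $G$ be the group of a finite Galois extension of $F(c)$. For a subgroup $U$, let $Y_U$ be the curve of its fixed field, let $F_U$ be the field of constants of $Y_U$, and put $k_U=[G:U]$. If $c\in\Qbar$ is not a branch point, let $G(c)$ be the decomposition group of the corresponding closed point of $\BP^1_F$. It is defined up to conjugacy. Put
$$\Sigma_{U,e}:=\{c:\ [F(c):F]=e,\ G(c)\text{ is conjugate to }U\}.$$

\begin{prop}\label{prop:galois}
Suppose that $\Sigma_{U,e}$ is infinite, and put $m=[F_U:F]$. Then one of the following holds for some $C>0$.
\begin{enumerate}[label=(\alph*)]
\item There is a base point free line bundle of degree $e/m$ on $Y_U/F_U$, with $h^0=l\ge2$, such that
$$\#\Sigma_{U,e}(B)=CB^{nmle/k_U}+O\big(B^{(nml-1)e/k_U}\log B\big).$$
\item $\#\Sigma_{U,e}(B)\sim C(\log B)^{\rho/2}$ for an integer $\rho\ge1$.
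\end{enumerate}
In both cases every degenerating set has relative density zero in $\Sigma_{U,e}$.
\end{prop}
\begin{proof}
The closed points of $Y_U$ above $c$ with residue field $F(c)$ correspond to the cosets $gU$ fixed by $G(c)$. Such a point lifts to no $Y_{U'}$ with $U'\subsetneq U$ exactly when $g^{-1}G(c)g=U$. The number of these non-lifting points is $[N_G(U):U]$ if $G(c)$ is conjugate to $U$, and is zero otherwise.

Apply Theorem \ref{thm:curves} to the nice curve $Y_U/F_U$, its map of degree $k_U/m$ to $\BP^1_{F_U}$, and the covers $Y_{U'}$. Take for $\CD$ the closed points of degree $e/m$ that are separated with respect to the subfield $F$. By the first paragraph,
$$\#\Sigma_{U,e}(B)=\frac{e}{[N_G(U):U]}\,N(B^{e/k_U})+O(1).$$
All the assertions follow from Theorem \ref{thm:curves} and Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{Parameters with a long orbit}
Let $f$ be non-isotrivial. The \textbf{length} of a preperiodic point is the size of its forward orbit, the point itself included. Let $\CE_M$ be the set of $c$ such that $f_c$ has a preperiodic point $z$ of length greater than $M$ with $[F(c,z):F]\le d$.

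\begin{lemma}\label{lem:long}
The following hold for all sufficiently large $M$.
\begin{enumerate}[label=(\alph*)]
\item For each $M'$, only finitely many pairs $(c,z)$ with $[F(c,z):F]\le d$ have $z$ preperiodic of length in $(M,M']$.
\item The set $\CE_M$ is degenerating.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $M$ so large that every point on the finitely many curves of Theorem \ref{thm:gonality} has length at most $M$. The pairs in (a) lie on finitely many of the other dynatomic curves, which proves (a).

Write $f$ as a quotient of coprime binary forms over $O_F[c]$, with resultant $r(c)$, and put $u=c+1/r(c)$. Let $p$ be prime to the leading coefficient of $r$. If $u(c)$ is $p$-integral, then so are $c$ and $1/r(c)$, and $f_c$ has good reduction above $p$. By Theorem \ref{thm:period}, its cycles over fields of degree at most $d$ over $F(c)$ have length at most some $M_p$, independent of $c$.

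Suppose that such a $c$ belongs to $\CE_M$. Replacing $z$ by an iterate, we obtain a point whose length lies in $(M,\max\{M+1,M_p\}]$. By (a), there are only finitely many such $c$.
\end{proof}

\subsection{Conclusion of the proof}\label{sec:truncate}
Fix $M$ as in Lemma \ref{lem:long} and greater than the number of vertices of $P$. Let $\preper_M(f_c,K)$ be the subgraph of points of length at most $M$. Let $\Sigma$ be the set of parameters counted by $S^f_{F,d}(P,\cdot)$, and define $\Sigma_M$ in the same way with $\preper_M$ in place of $\preper$. Then
\begin{equation}\label{eq:sandwich}
\Sigma_M\setminus\CE_M\ \subset\ \Sigma\ \subset\ \Sigma_M .
\end{equation}

Let $\CT$ be the finite graph of points of length at most $M$ of $f$ over $\overline{F(c)}$, and put $G=\Gal(F(c)(\CT)/F(c))$. The reduced union of the loci $f_c^j(z)=f_c^i(z)$, $0\le i<j\le M$, is finite \'etale over a nonempty open subset of the $c$-line. So for all but finitely many $c\in\Qbar$, specialization identifies $\CT$ with $\preper_M(f_c,\Qbar)$ in such a way that $\Gal(\Qbar/F(c))$ acts with image $G(c)$.

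Take such a $c$, with $e=[F(c):F]$ and $U=G(c)$. We claim that $c\in\Sigma_M$ if and only if
\begin{equation}\label{eq:admissible}
\text{there is a subgroup $U'\subset U$ with } e\,[U:U']\mid d \text{ and } \CT^{U'}\cong P.
\end{equation}
Given a field $K$ showing that $c\in\Sigma_M$, take for $U'$ the image of $\Gal(\Qbar/K)$. Conversely, the fixed field of $U'$ has degree $e[U:U']$ over $F$. It has an extension $K$ with $[K:F]=d$ that is linearly disjoint from the field generated by $\preper_M(f_c,\Qbar)$. For example, take $K$ totally ramified at a prime that is unramified in that field. Then $\preper_M(f_c,K)\cong P$, proving the claim.

Up to a finite set, $\Sigma_M$ is therefore the disjoint union of the sets $\Sigma_{U,e}$ satisfying \eqref{eq:admissible}, with $U$ taken up to conjugacy. If they are all finite, so is $\Sigma$. Otherwise Proposition \ref{prop:galois} gives an asymptotic formula of the required shape for $\#\Sigma_M(B)$. With Lemma \ref{lem:long}(b), it also shows that $\CE_M$ has relative density zero in $\Sigma_M$. By \eqref{eq:sandwich},
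\begin{equation}\label{eq:equiv}
\#\Sigma(B)\sim\#\Sigma_M(B)\qquad\text{whenever $\Sigma_M$ is infinite.}
\end{equation}
This proves Theorem \ref{thm:families}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Now let $f_c(z)=z^2+c$. We keep the notation of Section \ref{sec:truncate}, with the isolated fixed point $\infty$ deleted from every graph. Thus $S_{F,d}(P,B)=\#\Sigma(B)$.

\subsection{An upper bound for parameters with a long orbit}

\begin{prop}\label{prop:epsilon}
For every $\epsilon>0$ we have $\#\CE_M(B)\ll_\epsilon B^\epsilon$.
\end{prop}
\begin{proof}
Put $\Delta=nd$. Fix $\eta>0$ and an integer $s$ with
$$2^s>\Delta s^6,\qquad \eta\,(s^2/\Delta-1)>2s.$$
Let $B\ge4$. Let $\mathcal P$ be the set of pairs $(c,z)$ with $[\BQ(c,z):\BQ]\le\Delta$, $H(c)\le B$ and $z$ preperiodic for $f_c$. A preperiodic point satisfies $|z|_v\le\max\{1,|c|_v\}^{1/2}$ at finite places, and twice this bound at infinite places, since otherwise its orbit escapes. So all its iterates have height at most $2B$.

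\textit{Step 1: Auxiliary polynomials.}
Choose $\lfloor\Delta/\eta\rfloor+1$ primes $p$ with $B^\eta\le p\ll_\eta B^\eta$. For $(c,z)\in\mathcal P$, the minimal polynomial of $c$ over $\BZ$ has leading coefficient at most $B^\Delta$. So $c$, and hence $z$, is $p$-integral for one of these primes. Choose a prime $\mathfrak P$ of $\BQ(c,z)$ above $p$. Evaluation at $(c,z)$ modulo $\mathfrak P$ has as its kernel a maximal ideal $\fm\subset\BZ[x,y]$ of index at most $p^\Delta$. In total $O_\eta(B^{2\Delta\eta})$ ideals $\fm$ arise.

For $I\subset\{0,\dots,s-1\}$ put $\psi_I=\prod_{j\in I}f_x^j(y)\in\BZ[x,y]$. These $2^s$ polynomials are monic in $y$, of distinct degrees less than $2^s$. Give $x$ weight $2$ and $y$ weight $1$. Then the weighted degree of each $\psi_I$ equals its degree in $y$.

The ideal $\fm$ has three generators, so $\BZ[x,y]/\fm^{s^2}$ has at most $p^{\Delta s^6}<p^{2^s}$ elements. By the pigeonhole principle, there is a nonzero
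$$\Psi_\fm=\sum_Ia_I\psi_I\in\fm^{s^2},\qquad a_I\in\BZ,\quad |a_I|<p.$$
Let $(c,z)\in\mathcal P$ be any pair giving rise to $\fm$, and put $\alpha=\Psi_\fm(c,z)$. This number is a polynomial of degree at most one in each of $s$ iterates of $z$, so $H(\alpha)\le2^sp\,(2B)^s\le pB^{2s}$. If $\alpha\ne0$, then $\mathrm{ord}_{\mathfrak P}(\alpha)\ge s^2$ gives $H(\alpha)\ge p^{s^2/\Delta}>pB^{2s}$. Hence $\alpha=0$.

\textit{Step 2: Intersecting two auxiliary curves.}
Put $N=4^{2^s}+2$. If $(c,z)\in\mathcal P$, then also $(c,f_c^N(z))\in\mathcal P$. So $(c,z)$ is a common zero of
$$\Psi_\fm(x,y)\quad\text{and}\quad\Psi_{\fm'}(x,f_x^N(y))$$
for one of $O_\eta(B^{4\Delta\eta})$ pairs $(\fm,\fm')$. By B\'ezout's theorem, each pair has $O_\eta(1)$ common zeros outside the common components. We claim that every point on a common component has length at most $N$. Given this, Lemma \ref{lem:long}(a) shows that the points of length greater than $M$ and degree at most $d$ over $F$ on these components lie in a finite set independent of $B$. Taking $\eta=\epsilon/(4\Delta)$ then finishes the proof.

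\textit{Step 3: Common components.}
Work on the smooth projective model of a common component over $\Qbar$, and put $y_j=f_x^j(y)$. The leading coefficient of $\Psi_\fm$ in $y$ is a nonzero constant. So $x$ is nonconstant, it has at most $2^s$ poles, and the $y_j$ are regular away from these poles.

Fix a pole of $x$, with an absolute value $|\cdot|$, and put $\theta=|x|^{1/2}>1$. The weighted degree of $\Psi_{\fm'}$ equals its degree in $y$, so the equation $\Psi_{\fm'}(x,y_N)=0$ forces $|y_N|\le\theta$. Since $|y_j|>\theta$ implies $|y_{j+1}|>\theta$, we get $|y_j|\le\theta$ for all $j\le N$. For $j<N$ this gives $|y_j^2+x|\le\theta<|x|$. Hence $|y_j|=\theta$, and $y_j/y_0$ takes the value $\pm1$ at the pole.

To each $j\in\{0,\dots,N-2\}$ attach the values of $y_j/y_0$ and $y_{j+1}/y_0$ at all the poles of $x$. There are at most $4^{2^s}$ patterns, so two indices $i<j$ share one. At every pole we then have $|y_i+y_j|=|y_{i+1}+y_{j+1}|=\theta$. The identity
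$$y_{i+2}-y_{j+2}=(y_{i+1}+y_{j+1})(y_i+y_j)(y_i-y_j)$$
gives $|y_i-y_j|\le\theta^{-1}<1$. So $y_i-y_j$ has a zero and no pole, and it vanishes identically. This proves the claim.
\end{proof}

\subsection{Passing to $X_1(P)$}
Suppose that \eqref{eq:admissible} holds. The length of $-z$ exceeds that of $z$ by at most one, and $M$ exceeds the size of $P$. So $\CT^{U'}$ is stable under $z\mapsto-z$. It does not contain $0$. It contains both fixed points or neither, because their sum is $1$. Its cycles obey the required bounds, so $P$ is strongly admissible. Thus $\Sigma$ is finite for all other $P$, which is the first assertion of Theorem \ref{thm:main}.

Now let $P$ be strongly admissible. Fix a copy of $P$ in $\CT$, and let $U_P\subset G$ be its pointwise stabilizer. By Theorem \ref{thm:doyle}, $G$ acts transitively on the embeddings $P\to\CT$, and $X=Y_{U_P}$. By \eqref{eq:laurent}, every $Y_U$ has field of constants $F$.

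For $z\in\CT\setminus P$, let $P_z$ be the smallest strongly admissible graph of preperiodic points over $\overline{F(c)}$ that contains $P$ and $z$. It is obtained by adjoining iterates, the second fixed point if needed, and negatives. So $X_1(P_z)$ has function field $F(X)(z)$. By Theorem \ref{thm:doyle}, it has degree at least $2$ over $X$. The graphs $P_z$ form the finite list in Theorem \ref{thm:main}(b). Let $\CD'_j$ be the set of closed points of $X$ of degree $j$ that lift to none of the $X_1(P_z)$.

\begin{lemma}\label{lem:modular}
Up to a finite set, $\Sigma_M$ is the set of values of $\pi_P$ on $\bigcup_{j\mid d}\CD'_j$. If this set is infinite, then $S_{F,d}(P,B)\sim\#\Sigma_M(B)$. If it is finite, then $S_{F,d}(P,B)$ is bounded.
\end{lemma}
\begin{proof}
Exclude finitely many $c$, as in Section \ref{sec:truncate}. A point $x$ of $X$ above $c$ is an embedding of $P$ in $\preper_M(f_c,F(x))$. It lifts to some $X_1(P_z)$ exactly when this embedding is not surjective. So if $[K:F]=d$, an isomorphism $P\cong\preper_M(f_c,K)$ gives a point of $\CD'_j$ for some $j\mid d$. Conversely, a point $x$ of $\CD'_j$ gives $P\cong\preper_M(f_c,F(x))$, and we can enlarge $F(x)$ to degree $d$ as in the proof of \eqref{eq:admissible}. The remaining assertions are \eqref{eq:equiv} and \eqref{eq:sandwich}.
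\end{proof}

The fibers of $\pi_P$ are bounded. So when $\Sigma_M$ is infinite, we have for large $B$
\begin{equation}\label{eq:order}
\#\Sigma_M(B)\asymp\sum_{j\mid d}\#\{D\in\CD'_j:\ H(D)\le B^j\}.
\end{equation}

\subsection{Proof of part (a)}
If $L$ is base point free of degree $j\mid d$ on $X$, then
\begin{equation}\label{eq:ell}
h^0(L)\le h^0(L^{\otimes d/j})\le\ell .
\end{equation}
By Lemma \ref{lem:basic}(c), closed points of degree $j\mid d$ have $h^0\le\ell$, with equality for some point of degree $d$. Put $a=nd\ell/k$. By Theorem \ref{thm:curves}(a), the term $j=d$ in \eqref{eq:order} has order $B^a$. By Corollary \ref{cor:upper}, the others are $O(B^{a/2})$. Hence $\#\Sigma_M(B)\asymp B^a$.

Write $E(B)=B^{d(n\ell-1)/k}\log B$. We claim that every $(U,e)$ satisfying \eqref{eq:admissible} has
\begin{equation}\label{eq:each}
\#\Sigma_{U,e}(B)=C_{U,e}B^a+O(E(B))\qquad\text{for some }C_{U,e}\ge0.
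\end{equation}
This is clear unless we are in case (a) of Proposition \ref{prop:galois}. In that case $m=1$. Let $L$ be the base point free bundle of degree $e$ on $Y_U$ given there, with $h^0(L)=l$.

Take $U'$ as in \eqref{eq:admissible}. After conjugating $U$ and $U'$, we may assume that $U'\subset U_P$. Put $j=e[U:U']$ and $t=[U_P:U']$. Then $j\mid d$, and
$$\frac e{k_U}=\frac{j}{kt}.$$
Pull $L$ back to $Y_{U'}$ and push its divisors forward to $X$. By Lemma \ref{lem:basic}(b), the resulting class is base point free of degree $j$ and has $h^0\ge l$. So $l\le\ell$ by \eqref{eq:ell}. The error term in Proposition \ref{prop:galois}(a) is therefore $O(E(B))$.

The exponent of the main term is $nlj/(kt)$. It equals $a$ if $l=\ell$, $j=d$ and $t=1$. In every other case it is at most
$$\max\Big\{\frac{nd(\ell-1)}k,\ \frac{nd\ell}{2k}\Big\}\le\frac{d(n\ell-1)}k .$$
This proves \eqref{eq:each}.

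Summing over $(U,e)$ gives $\#\Sigma_M(B)=CB^a+O(E(B))$, and $C>0$ because $\#\Sigma_M(B)\asymp B^a$. By \eqref{eq:sandwich} and Proposition \ref{prop:epsilon} with $\epsilon=d/k$, the same formula holds for $S_{F,d}(P,B)$. \qed

\subsection{Proof of part (b)}
If $j\mid d$, a function of degree $j$ has a power of degree $d$. So by Lemma \ref{lem:basic}(c), every closed point of $X$ of degree dividing $d$ has $h^0=1$. By Lemma \ref{lem:modular}, $S_{F,d}(P,B)$ is unbounded exactly when some $\CD'_j$ with $j\mid d$ is infinite. This is the stated criterion.

In that case, Theorem \ref{thm:curves}(b) and \eqref{eq:order} give $S_{F,d}(P,B)\asymp(\log B)^{\rho/2}$, where $\rho\ge1$ is the rank of $A(F)$ for an abelian subvariety $A$ of the Jacobian of $X$. Theorem \ref{thm:families} for $z^2+c$ turns this order of magnitude into the asymptotic formula. \qed

\end{document}
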